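# Plastic flow at strong pinning: an exact map from depinning to random-field magnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze a viscoelastic lattice driven over narrow pinning wells, without expanding about mean-field theory. In every dimension and at every viscosity, the local velocities on the ascending branch are bounded above and below by those of a ferromagnetic random-field spin model. The errors do not depend on the sample size, and they vanish in the viscous, strong-pinning limit. If an arbitrarily small fraction of the wells is irregularly spaced, the sites that slide at long times form the ascending state of this magnet, up to an explicit shift of the force. This holds for every relaxation time and does not depend on the history. For an explicit family of media the sliding sites are, sample by sample, the up spins of the nearest-neighbor random field Ising model. We also prove that, for the scalloped potential, the mean-field state underlying the $6-\epsilon$ expansion is unstable.

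## I. Introduction

An overdamped elastic medium pulled through quenched disorder obeys a no-passing rule. The rule makes its sliding state unique [1] and underlies the theory of its depinning transition [2]. It is lost in plastic flow, where moving regions slip past pinned ones. Marchetti, Middleton and Prellberg modeled such flow by a lattice with Maxwell couplings of viscosity $\eta$ and relaxation time $\tau$ [3]. In mean-field (MF) theory they found a critical point beyond which the velocity jumps. Marchetti and Dahmen [4] then matched the effective action of this model to that of the zero-temperature random field Ising model (RFIM) [5], with local velocities in place of magnetizations. That identification is the starting point of the present work.

The argument of Ref. [4] is an expansion about MF theory at $\tau=0$, on the continuous side of the critical point. It averages out the noise that sliding sites exert on their neighbors. Finite $\tau$, the hysteretic side and the role of the noise were left open. Moreover, a common perturbation series need not imply common exponents: the equilibrium and driven RFIM share one, but a nonperturbative renormalization group study separates them below about five dimensions [6]. Later work has treated anisotropic MF limits [7], two viscously coupled elastic layers [8] and related models with stress overshoots [9,10]. We know of no nonperturbative derivation of the map to the RFIM.

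In this paper we give one for strong pinning. We work with the equations of motion and keep the noise. Our bounds hold in any dimension, at any $\eta$ and for samples of any size. They also show that the two branches of the magnet's hysteresis loop have different status. Noise cannot lift the medium above the ascending branch, but for irregular wells it destroys the descending one.

Narrow wells with random spacing are a standard description of pinning [10,11], usually with instantaneous jumps between wells. Here the flight between wells is kept, and it is what defines an up spin.

## II. The strongly pinned viscoelastic model

Let $V$ be a finite set of sites of a lattice with coordination number $z$. Any sites outside $V$ are held at rest. With unit friction, the model of Refs. [3,4] is

$$
\dot u_i=g_i+h_iY_i(u_i),\qquad g_i=F+\eta\sum_{j\sim i}(m_j-m_i),\qquad \tau\dot m_i=\dot u_i-m_i, \tag{1}
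$$

with $m_i(0)=0$ and $\eta>0$. We call $g_i$ the load. The pinning strengths $h_i\ge0$ are arbitrary, and $\tau>0$ unless stated otherwise.

The function $Y_i$ consists of nonoverlapping copies of one Lipschitz profile of width $w<1$, the *wells*. They are separated by *gaps* on which $Y_i=0$. The profile has zero integral, so the potential has no net tilt. It attains its minimum $-1$ at a marked *yield point*, and its shape is otherwise free. We consider two arrangements, both with mean spacing 1.

* *Periodic wells:* all gaps have length $1-w$, with an arbitrary phase at each site.
* *Irregular wells:* the gaps after the first well of each site are independent of one another and of all other data. Each has length $1-w$ with probability $1-p$, and is otherwise exponential with mean $1-w$. Any $0<p\le1$ is allowed.

Define

$$
\Lambda=1+z\eta,\qquad \alpha=w/\tau,\qquad \delta=6\Lambda^2\alpha . \tag{2}
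$$

Strong pinning means $\delta\ll F$: a displacement by one well width produces little elastic stress. The drive $F(t)$ is smooth, obeys $F(0)\ge\delta$ and $F+\tau\dot F\ge\delta$, and is constant after a finite time. Without an argument, $F$ denotes this final value.

We now define the magnet. For a set $E\subseteq V$ of up spins, let $v^E$ be the steady flow in which $E$ moves freely and all other sites are held:

$$
\Lambda v^E_i=F+\eta\sum_{j\sim i}v^E_j\quad(i\in E),\qquad v^E_i=0\quad(i\notin E). \tag{3}
$$

If $\Lambda\phi_i\ge\eta\sum_{j\sim i}\phi_j$ on $E$ and $\phi\ge0$ off $E$, then $\phi\ge0$ everywhere, as one sees at a minimum of $\phi$. By this comparison principle, $v^E$ is unique, increases with $E$, and satisfies $F/\Lambda\le v^E_i\le F$ on $E$. The spin rule is

$$
s_i=\mathrm{sgn}\,[G_i(E)-h_i],\qquad G_i(E)=F+\eta\sum_{j\sim i}v_j^{E\setminus\{i\}} . \tag{4}
$$

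Since $G_i$ increases with $E$, this is a ferromagnet with random fields $-h_i$. Also $G_i$ is proportional to $F$, and $F\le G_i\le\Lambda F$.

A *flip sequence* is a list $D=(i_1,\dots,i_n)$ of distinct sites with $G_{i_k}(\{i_1,\dots,i_{k-1}\})>h_{i_k}$ for every $k$. The ascending state $A(F)$ is the union of all flip sequences. By monotonicity it can itself be ordered as one. The descending state $B(F)$ is the largest set $B$ with $G_i(B)>h_i$ for all $i\in B$.

Below, $v^E$ and $G_i$ are evaluated at the force $F$. Proportionality to $F$ and $G_i\ge F$ give

$$
\begin{aligned}
h_i&\ge G_i\big(A(F+\delta)\big)+\delta &&\text{for } i\in V\setminus A(F+\delta),\\
h_{i_k}&\le G_{i_k}(\{i_1,\dots,i_{k-1}\})-x &&\text{along a flip sequence for the force } F-x .
\end{aligned}\tag{5}
$$

This magnet has the kind of critical point studied in Ref. [4]. Take $\rho(h)=e^{-h}$ and put $\bar\eta=z\eta$. Its MF equations are $(1+\bar\eta)\bar v=\nu(q)$ and $q=F+\bar\eta\bar v$, with $\nu(q)=q(1-e^{-q})$. The conditions $\nu'=1+1/\bar\eta$ and $\nu''=0$ give $\bar\eta_c=e^2$ and $F_c=4/(1+e^2)$.

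If site $i$ has $k_i$ neighbors in $E$, then

$$
F(1+\eta k_i/\Lambda)\le G_i(E)\le F(1+\eta k_i). \tag{6}
$$

Hence for $F=1+\eta H$ and $h_i=1+\eta\xi_i$ we have $(G_i-h_i)/\eta=H+k_i-\xi_i+O(\eta)$. At weak coupling, Eq. (4) is therefore the nearest-neighbor RFIM, in which a spin flips up when $H+k_i>\xi_i$. We write $I(H)$ for the ascending state of that model.

## III. Beyond perturbation theory

### A. Formalism

Equation (1) does not preserve the order of displacements. We use instead an approximate maximum principle for the filtered velocities $m_i$.

One identity recurs. If $\tau\dot y=-y+\dot X$ on $[s,t]$, the second mean value theorem gives an $r\in[s,t]$ with

$$
y(t)=e^{-(t-s)/\tau}y(s)+[X(t)-X(r)]/\tau . \tag{7}
$$

If instead $\tau\dot y\ge-y+\dot X$, Eq. (7) holds with $\ge$.

**Lemma 1.** *If $g_i\le a$ on $[s,t]$, with $a>0$, then $u_i(t)-u_i(s)\le a(t-s)+2w$.*

*Proof.* The site stays behind the solution of $\dot U=a+h_iY_i(U)$ with $U(s)=u_i(s)$. This solution crosses gaps at speed $a$. It crosses a whole well only if $a+h_iY_i>0$ there. The crossing then takes a time $\int du/(a+h_iY_i)\ge w/a$, by Jensen's inequality. At most two wells are crossed in part. ∎

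**Lemma 2.** *At all times $g_i>\delta/(2\Lambda)$. Hence gaps and well edges are crossed only forward, and for $s\le t$*

$$
u_i(t)-u_i(s)\ge-w,\qquad m_i(t)\ge e^{-(t-s)/\tau}m_i(s)-\alpha . \tag{8}
$$

*In particular $m_i\ge-\alpha$.*

*Proof.* As long as all loads are positive, $\dot u_i>0$ wherever $Y_i=0$. This gives the first inequality in (8), and the second follows from (7).

Put $a=\delta/\Lambda=6\Lambda\alpha$. Initially all loads exceed $a$. Suppose $t$ is the first time at which some $g_i$ equals $a/2$, and let $s<t$ be the last time at which $g_i=a$. From (1) and $F+\tau\dot F\ge\Lambda a$,

$$
\tau\dot g_i\ge-(g_i-a)+\eta\sum_{j\sim i}\dot u_j-z\eta(\dot u_i-a).
$$

Apply (7), using (8) for the neighbors and Lemma 1 for site $i$. This gives $g_i(t)\ge a-3z\eta\alpha>a/2$, a contradiction. ∎

The next lemma controls the noise. It assumes nothing about the motion of the sites in $E$.

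**Lemma 3.** *Let $P=V\setminus E$, with $h_i\ge G_i(E)+\delta$ on $P$. Suppose that throughout $[t_0,t_1]$ we have $F(t)\le F$ and each site of $P$ has a yield point in $[u_i,u_i+2w]$. If $m_j(t_0)\le v^E_j+K$ for all $j$, with $K\ge0$, then on this interval*

$$
m_j(t)\le v_j^E+\Phi(t),\qquad \Phi(t)=Ke^{-(t-t_0)/\tau}+3\Lambda\alpha . \tag{9}
$$

*For $i\in P$ it follows that*

$$
g_i\le G_i(E)+z\eta(\Phi-m_i)<G_i(E)+z\eta Ke^{-(t-t_0)/\tau}+\delta/2 . \tag{10}
$$

*Proof.* Put $y_j=m_j-v_j^E$. Suppose $t$ is the first time at which some $y_i$ equals $\Phi$, and let $s<t$ be the last time at which $y_i=\Phi-3\alpha$. On $[s,t]$ we have $y_j-y_i\le3\alpha$ for all $j$. Set $a=v_i^E+3z\eta\alpha$.

If $i\in E$, Eq. (3) gives $g_i\le a$ on $[s,t]$, and Lemma 1 applies. If $i\in P$, then $g_i\le G_i(E)+3z\eta\alpha<h_i$, so the site cannot pass a yield point. In both cases

$$
u_i(t)-u_i(r)\le a(t-r)+2w\qquad(s\le r\le t).
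$$

Now apply (7) to $m_i-a$, whose value at time $s$ is $Ke^{-(s-t_0)/\tau}$. We obtain

$$
y_i(t)\le Ke^{-(t-t_0)/\tau}+3z\eta\alpha+2\alpha=\Phi(t)-\alpha,
$$

a contradiction. Equation (10) follows from (9), $m_i\ge-\alpha$ and $z\eta(3\Lambda+1)<3\Lambda^2$. ∎

Apply the lemma with $P=\emptyset$, first at the largest force of the protocol and then at the final one. After a deterministic time the force is constant and

$$
m_i\le2F,\qquad g_i\le3\Lambda F . \tag{11}
$$

We call such times *late*.

**Lemma 4.** *Let $\delta\le x\le F$ and $t_x=\tau\ln(15\Lambda F/x)$. At late times the following hold.*

*(a) Suppose that throughout $[s,t]$ the sites of $E$ are on gaps, while a site $i\notin E$ with $G_i(E)\ge h_i+x$ is in one well. Then $t-s\le t_x$.*

*(b) Let $D$ be a flip sequence for the force $F-x$. Consider an interval in which its sites cross well edges $n$ times in total. The time during which some site of $D$ is in a well is at most $(n+1)t_x$.*

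*Proof.* (a) Put $\psi_j(r)=m_j(r)-v_j^E+\alpha+Fe^{-(r-s)/\tau}$. It is nonnegative at $r=s$, and at all times off $E$. On $E$ it obeys $\tau\dot\psi_j=-\Lambda\psi_j+\eta\sum_{l\sim j}\psi_l+\alpha$, which preserves positivity. Therefore

$$
m_j(r)\ge v^E_j-\alpha-Fe^{-(r-s)/\tau}. \tag{12}
$$

This step uses only that the sites of $E$ are on gaps. By (7) and (11), $m_i(r)\le2Fe^{-(r-s)/\tau}+\alpha$. Hence

$$
\dot u_i\ge g_i-h_i\ge x-2z\eta\alpha-3z\eta Fe^{-(r-s)/\tau}.
$$

After a time $\tau\ln(9\Lambda F/x)$ the right side is at least $x/3$. The site then leaves the well within $3w/x\le\tau/2$. The sum of these two times is less than $t_x$.

(b) Cut the interval at the $n$ crossings. On each piece, either all of $D$ is on gaps, or there is a first site of the sequence that is in a well. By (5), part (a) applies to that site, with $E$ the set of its predecessors. ∎

### B. Results

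We begin with the ascending branch. Let $\bar v$ denote any limit point of $u(T)/T$ as $T\to\infty$. Statements about irregular wells hold with probability one.

**Theorem 1.** *Let the wells be periodic or irregular. Start each site in a well, behind its yield point, and let $F(t)\le F$. Then no site outside $A(F+\delta)$ ever reaches its yield point. For $\delta\le x\le F$ and every flip sequence $D$ for the force $F-x$,*

$$
\big(1-4\Lambda F|D|\,t_x\big)\,v_i^D\;\le\;\bar v_i\;\le\;v_i^{A(F+\delta)}+\delta/2 . \tag{13}
$$

*Proof.* Take $E=A(F+\delta)$, $t_0=0$ and $K=0$. By (5), Lemma 3 applies up to the first time a site $i\notin E$ reaches its yield point. At that time (10) would give $\dot u_i=g_i-h_i<0$, which is impossible. So (9) holds forever. The time average of $m_i$ is $\bar v_i$, and the upper bound follows.

Wells have unit density and $\bar v_j\le2F$. The sites of $D$ therefore cross well edges at a total rate of at most $4F|D|$. By Lemma 4(b), each spends at most a fraction $\varphi=4F|D|t_x$ of the time in wells. Since $h_i\le\Lambda F$ on $D$, the time average of (1) gives

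$$
\Lambda\bar v_i-\eta\sum_{j\sim i}\bar v_j\ge F(1-\Lambda\varphi)\qquad(i\in D).
$$

Elsewhere $\bar v\ge0$. The comparison principle yields $\bar v\ge(1-\Lambda\varphi)v^D$. ∎

The bounds survive the thermodynamic limit. Take independent, identically distributed $h_i$ on $\mathbb Z^d$. Let $\mathcal M_L(F)$ be the disorder average of $v^{A(F)}$ at the center of a cube of side $2L+1$. It increases with $F$ and $L$. Its limit $\mathcal M(F)$ as $L\to\infty$ is the ascending curve of the magnet.

**Corollary 1.** *In the setting of Theorem 1, fix $d$, $\eta$ and a continuity point $F>0$ of $\mathcal M$. The disorder-averaged mean velocity of a cubic sample tends to $\mathcal M(F)$ as the size diverges, $\tau\to0$ and $w/\tau\to0$, at any relative rates.*

*Proof.* Consider a site $i$ whose surrounding cube of side $2L+1$ lies in $V$. Take for $D$ the ascending state of that cube at the force $F-x$. Then (13) gives

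$$
\big[1-4\Lambda F(2L+1)^dt_x\big]\mathcal M_L(F-x)\le\langle\bar v_i\rangle\le\mathcal M(F+\delta)+\delta/2 .
$$

The other sites form a vanishing fraction of the sample. Take the stated limit, then $L\to\infty$, then $x\to0$. ∎

The limiting velocity curve thus has exactly the jumps and critical singularities of the magnet. For irregular wells the sliding sites can be identified without any limit in the parameters.

**Theorem 2.** *Let the wells be irregular, and let $\eta,\tau>0$ be arbitrary. For any initial positions and any allowed force history, $\liminf u_i(T)/T>0$ for all $i\in A(F-\delta)$, while $u_i$ stays bounded for all $i\notin A(F+\delta)$. Thus, for every finite $V$,*

$$
A(F-\delta)\subseteq\{\text{sliding sites}\}\subseteq A(F+\delta). \tag{14}
$$

*Proof.* Condition on the motion up to a late time $t_0$, by which every site has reached its first well. Gaps not yet entered are independent of this motion. A gap being crossed is known only to exceed the distance already covered. Its remainder is shorter than $w$ with conditional probability at least $pe^{-1}(1-e^{-w})$, independently for different sites.

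*Sliding.* Order $A(F-\delta)$ as a flip sequence $D$, and put $\ell=(2|D|+1)t_\delta+1$. Consider the event that, for every site of $D$, the first gap not yet entered is longer than $3\Lambda F\ell$. Its conditional probability is a positive constant.

On this event, (11) implies that each site of $D$ crosses at most two well edges during $[t_0,t_0+\ell]$. By Lemma 4(b), each spends at least unit time on gaps. By Lemma 2 it covers a distance of at least $\delta/(2\Lambda)$ there, and this distance is never lost. By the strong law for bounded martingale differences, such an advance occurs in a positive fraction of the successive intervals of length $\ell$.

*Pinning.* Put $E=A(F+\delta)$, $P=V\setminus E$ and $\ell'=\tau\ln(4\Lambda F/\delta)$. Consider the event that, for every site of $P$, all gaps beginning within a distance $3\Lambda F\ell'+6w$ ahead are shorter than $w$, as is the remainder of the current gap. Only a bounded number of gaps is involved. The conditional probability is therefore at least some constant $c>0$.

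Suppose this event occurs. By Lemma 1 and (11), no site advances more than $3\Lambda F\ell'+2w$ before time $t_0+\ell'$. At that time, mark the first yield point strictly ahead of each site of $P$. Lemma 3 applies with $K=2F$ from $t_0$ until the first time a site $i\in P$ reaches its mark. At that time (10) would give $g_i<G_i(E)+\delta\le h_i$, which is impossible. So all of $P$ stays bounded.

The conditional probability that $P$ stays bounded is thus at least $c$ for all large $t_0$. By Lévy's zero–one law, this happens almost surely. ∎

**Corollary 2.** *Take any realization $\{\xi_i\}$ of the nearest-neighbor RFIM on $V$ and any field $H$. Let $r_i$ be the least $k\in\{0,\dots,z\}$ with $H+k>\xi_i$, or $z+1$ if there is none. Choose irregular wells and*

$$
\eta\le\frac1{4z^2},\qquad \delta<\frac{\eta F}{4\Lambda},\qquad h_i=F\big[1+\eta(r_i-\tfrac12)\big].
$$

*Then the set of sliding sites is exactly $I(H)$.*

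*Proof.* If $k_i\ge r_i$, Eq. (6) and $r_i/\Lambda\ge r_i-z^2\eta$ give $G_i-h_i\ge\eta F/4$. If $k_i<r_i$, Eq. (6) gives $G_i-h_i\le-\eta F/2$. Changing the force by $\pm\delta$ changes $G_i$ by at most $\Lambda\delta<\eta F/4$. So the flip sequences at both forces are those of the RFIM, and $A(F\pm\delta)=I(H)$. ∎

The reduction of the RFIM to integer thresholds is its familiar relation to bootstrap percolation [12]. Independent random fields give independent pinning strengths, whose distribution encodes $H$ and the strength of the disorder. The other parameters do not depend on the sample size. In this family of media, the density, correlations and clusters of sliding sites are those of the up spins. Their critical exponents coincide in every dimension, whatever their values may be.

Theorem 2 has two further consequences. The sliding set depends on $\tau$ only within the window $\pm\delta$, which gives a precise sense to the irrelevance of $\tau$ suggested in Ref. [4]. The same is true of its dependence on history. If one waits long enough at each force, the loop collapses onto the *ascending* branch of the magnet. The cause is that sites which sustain one another eventually stop together, and cannot then restart. A different disappearance of hysteresis, with increasing sample size, was found for stress overshoots in Ref. [9].

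The descending branch appears when such coincidences have had no time to occur. The following is proved in Appendix A.

**Theorem 3.** *Fix $V$, $\eta$, a constant force $F>0$, and strengths with $h_i\ne G_i(E)$ for all $i$ and $E$. Let the wells be periodic, and start site $i$ a distance $\beta_i\in(0,1)$ before a well. Put $T_0=(|V|+1)\Lambda/F$. For almost all $\beta$ and every fixed $T>0$,*

$$
\frac{u(T_0+T)-u(T_0)}{T}\to v^{B(F)}\qquad\text{as }\tau\to0,\ w/\tau\to0 .
$$

At weak coupling the ascending map also holds at $\tau=0$, where $m_i=\dot u_i$. The proof is in Appendix B.

**Theorem 4.** *Let $\tau=0$, $F=1+\eta H$ and $h_i=1+\eta\xi_i\in[0,2]$. Let the wells be a fixed $C^2$ profile scaled to width $w$. Start each site in a well, at least $3z\eta w$ behind its yield point. There is a constant $C$, depending only on $z$, $H$ and the profile, such that the following holds for $\eta\le1/C$ and $x\ge C\eta$. No site outside $I(H+x)$ reaches its yield point. For each RFIM flip sequence $D$ at the field $H-x$,*

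$$
|\bar v_i-1|\le C\eta+\frac{C|D|\,w}{\eta x}\qquad(i\in D).
$$

Finally we turn to the scalloped potential of Ref. [4], with $Y(u)=\frac12-u+\lfloor u\rfloor$. Measuring time in units of $1+\bar\eta$, its MF dynamics at $\tau=0$ is

$$
\dot u=q(t)+hY(u),\qquad q=F+\bar\eta\bar v=(1+\bar\eta)F+\bar\eta\langle hY(u)\rangle . \tag{15}
$$

The expansion of Ref. [4] starts from a stationary state with constant $q=q_0>0$. In this state the sites with $h>2q_0$ are at rest. The others cross the cusp at uniformly distributed times, with period $T(h)=h^{-1}\ln[(2q_0+h)/(2q_0-h)]$.

**Theorem 5.** *Let $\bar\eta>0$. Let $\rho(h)$ have a finite mean and be bounded away from zero near $2q_0$, as $e^{-h}$ is. For every $\kappa\ge8q_0$ there is a $\gamma_0>0$ with the following property. If the force is raised at $t=0$ by any $f>0$, every ensuing solution with continuous $q$ obeys*

$$
q(t)-q_0\ge(1+\bar\eta)f\,e^{\kappa t}
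$$

*for as long as $q-q_0$ has stayed below $\gamma_0$.*

The stationary state is therefore unstable at every force and coupling. The proof, in Appendix C, also shows that the kinetic coefficient in the bare propagator of Ref. [4] is infinite. An instability was conjectured in Ref. [3], from oscillations seen on the lower branch at $\tau>0$. The amplitude $\gamma_0$ guaranteed here can be extremely small, so the MF velocity curve may remain a good approximation.

Three problems are left open. The universality class for the scalloped potential is undecided, since Theorem 5 concerns only the expansion and Theorems 1–4 do not cover that potential. At large $\eta$ the magnet (4) has many-spin interactions, and we have not proved that its exponents equal the nearest-neighbor ones. For strictly periodic wells at fixed $\tau$, we control neither sites that need flip sequences longer than about $1/(\Lambda Ft_x)$ nor the descending branch at infinite time.

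## Appendix A: The descending branch

Define an ideal motion with wells of zero width. Initially $E=V$, and the sites move with velocities $v^E$. When a site $i\in E$ reaches a well, remove it from $E$ if $G_i(E)<h_i$, and otherwise let it pass.

For almost all $\beta$ no two arrivals coincide. Indeed, suppose the first coincidence involves site $j$. Until then $j$ has not been removed, so the displacements are those obtained by deleting its wells. That motion does not depend on $\beta_j$, and only countably many values of $\beta_j$ produce a coincidence with it.

Each site of $E$ meets a well in every time interval of length $\Lambda/F$. If such an interval passes with no removal, then $G_i(E)>h_i$ on all of $E$, and no removal occurs afterward. This happens by time $T_0$. By monotonicity no site of $B(F)$ is ever removed. The final set is therefore $B(F)$.

We show by induction over the finitely many arrivals before $T_0+T$ that the true positions differ from the ideal ones by $o(1)$, and that each removed site stays behind its yield point forever. The force is constant, so (11) holds from $t=0$.

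Between arrivals all sites of $E$ are on gaps. Equations (9) and (12) give $m=v^E+o(1)$ after a time $\sqrt\tau$. Increments of $u$ differ from integrals of $m$ by $O(\tau)$. Hence the next arrival, of site $i$ at time $t_0$, occurs within $o(1)$ of its ideal time.

If $G_i(E)>h_i$, Lemma 4(a) shows that the site leaves the well in a time $O(\tau)$. All displacements during this time are $o(1)$.

If $G_i(E)<h_i$, put $E'=E\setminus\{i\}$. The comparison principle gives $v_j^E-v_j^{E'}\le v_i^E$ for all $j$. So Lemma 3 applies to $E'$ with $K=m_i(t_0)+o(1)$, until $i$ reaches its yield point. By (8), $\Phi-m_i\le o(1)$ uniformly in time. The first inequality in (10) then gives $g_i\le G_i(E)+o(1)<h_i$, so the yield point is never reached. This completes the induction and proves Theorem 3. ∎

## Appendix B: The purely viscous model

Here $C$ may change from line to line. At $\tau=0$, Eq. (1) reads

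$$
\Lambda\dot u_i=F+h_iY_i(u_i)+\eta\sum_{j\sim i}\dot u_j . \tag{B1}
$$

The comparison principle gives $|\dot u_i|\le C$, so $|g_i-1|\le C\eta$. For small $\eta$ all loads are positive. Together with Lemma 1, this gives for any time interval

$$
-w\le\Delta u_j\le(1+C\eta)\Delta t+2w .
$$

Suppose $i$ is the first site outside $I(H+x)$ to reach its yield point. Let $k_i$ be the number of its neighbors in $I(H+x)$, so that $H+k_i-\xi_i\le-x$. Integrate (B1) from the last time the site was a distance $b=3z\eta w$ behind that point. On this stretch $Y_i\le-1+C\eta^2$, and the neighbors outside $I(H+x)$ move by at most $w$. Hence

$$
\Lambda b\le\eta(H+k_i-\xi_i+C\eta)\Delta t+2z\eta w\le2z\eta w,
$$

a contradiction.

Next let $i\in D$ be in a well while all its predecessors are on gaps. These move at speed at least $1-C\eta$, and every other neighbor has $\Delta u_j\ge-w$. Integrating (B1) gives

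$$
\Lambda w\ge\eta(x-C\eta)\Delta t-z\eta w .
$$

For $x/\eta$ larger than a constant, this implies $\Delta t\le Cw/(\eta x)$. By the counting argument of Lemma 4(b), the sites of $D$ spend at most a fraction $C|D|w/(\eta x)$ of the time in wells. On gaps their speed is at least $1-C\eta$, and $\bar v_i\le1+C\eta$. This proves Theorem 4. ∎

## Appendix C: Instability of the mean-field state

In the stationary state, a sliding site is at a distance $y$ before the cusp with probability density $1/[T(h)(q_0-h/2+hy)]$. For $0<x\le1$, the $h$-weighted fraction of sites within a distance $x$ of the cusp is therefore at least $xR(x)$, where

$$
R(x)=\int_0^{2q_0}\frac{h\,\rho(h)\,dh}{T(h)\,(q_0-h/2+hx)} . \tag{C1}
$$

As $x$ decreases to zero, $R(x)$ increases to infinity, because $\int_0 d\zeta/[\zeta\ln(1/\zeta)]$ diverges, with $\zeta=2q_0-h$. The coefficient $a$ of $i\omega$ in Appendix B of Ref. [4] contains this same divergent integral. Its remaining terms are integrable at $h=2q_0$, so $a$ is infinite.

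Put $h_*=4q_0$ and $c=\langle h\rangle+h_*/\bar\eta$. Choose $0<\gamma_0\le q_0$ so small that

$$
\bar\eta\Big[\tfrac12R\big(\gamma_0/(2\kappa)\big)-2c\Big]\ge\kappa . \tag{C2}
$$

Let $\gamma=q-q_0$, $\Gamma(t)=\int_0^t\gamma\,ds$ and $f'=(1+\bar\eta)f=\gamma(0)$. We may assume $f'<\gamma_0$. Work on the maximal initial interval on which $\kappa\Gamma<\gamma<\gamma_0$. There $\gamma>0$, and $\Gamma(s)\le\Gamma(t)e^{-\kappa(t-s)}$ for $s\le t$. Since $q<2q_0$, sites with $h>h_*$ cross no cusp.

Let $\Delta u$ and $\Delta n$ be the changes in $u$ and $\lfloor u\rfloor$ relative to the stationary motion. Equation (15) gives

$$
\Delta u(t)=\int_0^te^{-h(t-s)}\,[\gamma+h\,\Delta n]\,ds,\qquad \gamma=f'+\bar\eta\,(N-U), \tag{C3}
$$

where $N=\langle h\Delta n\rangle$ and $U=\langle h\Delta u\rangle$. For small $t>0$ we have $\Delta u>0$, and $\Delta n\ge0$ as long as this lasts. The first equation in (C3) then shows that $\Delta u$ cannot return to zero.

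For $h\le\kappa/2$, which includes all sliding sites, integration by parts gives

$$
\Delta u\ge\Gamma-h\int_0^t\Gamma\,ds\ge\Gamma/2 .
$$

Every sliding site whose unperturbed position is within $\Gamma/2$ of the cusp has thus made an extra crossing. Hence $N\ge\frac12\Gamma R(\Gamma/2)$.

Equation (C3) also gives $U\le\langle h\rangle\Gamma+h_*\int_0^tN\,ds$ and $N\le U+\gamma/\bar\eta$. Together these imply $U\le c\,\Gamma+h_*\int_0^tU\,ds$. Since $\kappa\ge2h_*$, Gronwall's inequality yields

$$
U\le c\,\Gamma\Big(1+\frac{h_*}{\kappa-h_*}\Big)\le2c\,\Gamma .
$$

Insert both bounds in (C3) and use (C2), noting that $\Gamma<\gamma_0/\kappa$. The result is $\gamma\ge f'+\kappa\Gamma$. The interval can therefore end only when $\gamma$ reaches $\gamma_0$, and until then $\gamma\ge f'e^{\kappa t}$. This proves Theorem 5. ∎
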